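# A short proof of the $\nu^{3/2}$ stability threshold for three-dimensional compressible Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang, Xu and Zhang proved that Couette flow is stable for the three-dimensional compressible Navier–Stokes equations under perturbations of size $\nu^{3/2}$. We give a short, self-contained proof of their theorem, with all of its estimates and one hypothesis fewer. It rests on a bound for a $4\times4$ linear ODE, Duhamel's formula, and one energy estimate that recovers regularity.

## 1. Introduction

On $\mathbb T\times\mathbb R\times\mathbb T$, with $\mathbb T=\mathbb R/\mathbb Z$, consider
$$
\partial_t\rho+\operatorname{div}(\rho\tilde v)=0,\qquad
\partial_t(\rho\tilde v)+\operatorname{div}(\rho\tilde v\otimes\tilde v)+\nabla P(\rho)=L\tilde v,\qquad L=\nu\Delta+\lambda\nabla\operatorname{div}.\tag{1}
$$
The pressure $P$ is smooth near $1$, $P'(1)=1$, and $0\le\lambda\le C_*\nu$. Write $\rho=1+\phi$ and $\tilde v=ye_1+v$. Superscripts on vectors denote components.

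Let $g_0$ be the average of $g$ in $x$, and $g_{00}$ its average in $(x,z)$. Put $g_{\ne}=g-g_0$ and $g_{0\ne}=g_0-g_{00}$. Implicit constants depend only on $P$ and $C_*$.

**Theorem.** *There are $\nu_0,\varepsilon_0>0$ with the following property. If $0<\nu\le\nu_0$ and*
$$
\|(\phi,\rho v^2)_{\rm in}\|_{L^1}+\|(\phi,v)_{\rm in}\|_{H^5}\le\varepsilon\le\varepsilon_0\nu^{3/2},
$$
*then (1) has a unique global solution. The profiles $(R,V)(t,x,y,z)=(\phi,v)(t,x+ty,y,z)$ satisfy, with time norms over $(0,\infty)$,*
$$
\begin{aligned}
&\|(V^1_{\ne},V^3_{\ne})\|_{L^\infty H^3}+\nu^{1/6}\|(V^1_{\ne},V^3_{\ne})\|_{L^2H^3}\lesssim\varepsilon,\\
&\|(R_{\ne},V^2_{\ne})\|_{L^\infty H^3}+\nu^{1/6}\|(R_{\ne},V^2_{\ne})\|_{L^2H^3}\lesssim\nu^{-1/6}\varepsilon,\\
&\nu\|V^1_{0\ne}\|_{L^\infty H^5}+\nu^{1/2}\big(\|V^1_{00}\|_{L^\infty L^\infty}+\|\partial_yV^1_{00}\|_{L^\infty H^4}\big)\lesssim\varepsilon,\\
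&\|(R_0,V_0^2,V_0^3)\|_{L^\infty H^4}\lesssim\varepsilon .
\end{aligned}\tag{2}
$$

**Previous results.** For incompressible flow in three dimensions, Bedrossian, Germain and Masmoudi [BGM] obtained the exponent $3/2$, and Wei and Zhang [WZ] the exponent $1$. The linearized compressible problem was treated by Antonelli, Dolce and Marcati [ADM] in two dimensions and by Zeng, Zhang and Zi [ZZZ] in three. For the nonlinear compressible problem in two dimensions, Huang, Li and Xu [HLX] obtained the exponent $11/3$, and M. Li, C. Wang and Z. Zhang [LWZ] the exponent $1$.

The three-dimensional theorem is due to R. Li, F. Wang, L. Xu and Z. Zhang [LWXZ]. To my knowledge it is the best known result, and theirs is the only previous proof. That proof constructs a hierarchy of nonlinear diffusion waves and uses three Fourier multipliers with their commutators. It closes thirteen bootstrap inequalities, eight of them at four levels of regularity.

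**What is new.** The contribution is the proof; the exponent is unchanged. The statement is also slightly stronger. We drop the assumption in [LWXZ] that certain antiderivatives $\tilde W_1,\tilde W_2$ of the data are small in $H^2$, and we bound $R_0,V_0^2$ in $H^4$ instead of $H^3$. Three observations shorten the argument.

1. In a suitable norm, a linear mode with $x$-frequency $k\neq0$ grows by at most $1+\mu^{-1/6}$ and then decays at rate $\mu^{1/3}+\mu$. Here $\mu=\nu k^2$ and $|k|\le1/\nu$. Interaction with the streak $U=v_0^1$ costs only $|k|$ times the size of $U$ in this norm, which is $O(\varepsilon_0\mu^{1/2})$. Since
$$\mu^{1/2}(1+\mu^{-1/6})\le 2(\mu^{1/3}+\mu),\tag{3}$$
the streak, *including the transport term $U\partial_x$*, is a small perturbation in Duhamel's formula.
2. The other nonlinear terms obey one product estimate. The derivatives it needs come from a crude energy estimate, which may lose $\nu^{-1/3}$.
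3. The long waves reduce to scalar heat equations with drift, so no diffusion waves are needed.

Several devices are borrowed. The cross term in Lemma 5 combines those of [MN, K] and [ADM]. Lemma 6 uses Squire's reduction [S] and the potential vorticity, as in [ADM, ZZZ]. Norms mixing sheared and unsheared derivatives are used in [LWZ]. Versions of the unknown $w_0$ in Step 5 occur in [ADM, LWZ, LWXZ], and an $O(\nu)$ correction like that in Step 4 occurs in [LWXZ].

Apart from textbook analysis, the only result used without proof is classical local existence.

## 2. Setting

From now on $\phi,v$ denote the profiles $R,V$, and $\nabla=(\partial_x,\partial_y-t\partial_x,\partial_z)$. The operators $\operatorname{div}$, $\Delta$ and $L$ are formed from this $\nabla$.

In these variables (1) is a symmetrizable hyperbolic–parabolic system with no unbounded coefficient on bounded time intervals. The classical local theory [VK, K] gives a unique solution $(\phi,v)\in C([0,T^*);H^5)$ with $v\in L^2_{\rm loc}([0,T^*);H^6)$. It continues as long as its $H^5$ norm is bounded and $\|\phi\|_{L^\infty}$ is small.

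Put
$$U=v^1_0,\qquad u=v-Ue_1,\qquad f=(\phi,u).$$
The equations become
$$
\partial_t\phi+\operatorname{div}u=S^0+N^0,\qquad
\partial_tu+u^2_{\ne}e_1+\nabla\phi-Lu=\mathbf S+\mathbf N-N^1_0e_1,\tag{4}
$$
$$
\partial_tU-\nu\Delta U=-u_0^2+H,\qquad H=N^1_0-u_0\cdot\nabla U.\tag{5}
$$
The streak terms $S=(S^0,\mathbf S)$ and the other nonlinear terms $N=(N^0,\mathbf N)$ are
$$
\begin{aligned}
S^0&=-U\partial_x\phi,&\mathbf S&=-U\partial_xu-(u^2_{\ne}\partial_yU+u^3_{\ne}\partial_zU)e_1,\\
N^0&=-\operatorname{div}(\phi u),&\mathbf N&=-u\cdot\nabla u-A(\phi)\nabla\phi-B(\phi)Lv,
\end{aligned}
$$
where $A(\phi)=P'(\rho)/\rho-1$ and $B(\phi)=\phi/\rho$.

**Frequencies.** Let $\zeta=(k,\eta,l)\in2\pi\mathbb Z\times\mathbb R\times2\pi\mathbb Z$ be the Fourier variable. Integrals in $\zeta$ include sums in $k,l$. The symbol of $\nabla$ is $i\xi$, and we write
$$
\xi=(k,\xi_2,l),\quad\xi_2=\eta-kt,\quad r=|\xi|,\quad\kappa=|(k,l)|,\qquad
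\tilde r=\begin{cases}r,&k\xi_2\ge0,\\ \kappa,&k\xi_2<0.\end{cases}
$$
Split $g=g^\flat+g^\sharp$ into its parts with $|\zeta|<1$ and $|\zeta|\ge1$. The long-wave part $g^\flat$ depends only on $(t,y)$. If $|\zeta|\ge1$, then $r\ge1$.

**Norms.** With $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$, set
$$
J=\langle\nu^{1/2}r\rangle,\qquad\Lambda=(1+|\zeta|^2+\nu r^2)^{1/2},\qquad W=J^2\Lambda^3,
$$
$$
\|g\|_j=\|J^j\Lambda^3\hat g\|_{L^2}\quad(j=0,1,2),\qquad
\|g\|_{\rm w}=\|\widehat{g^\flat}\|_{L^1}+\|g^\sharp\|_0\lesssim\|g\|_0 .
$$
Lebesgue norms are always written $\|\cdot\|_{L^p}$. The scalar product of $\|\cdot\|_2$ is $\langle\cdot,\cdot\rangle_2$. Note that $J\le\Lambda$, that $\Lambda\approx\langle\zeta\rangle$ when $k=0$ or $t=0$, and that
$$|\dot\Lambda|\le\nu^{1/2}1_{k\ne0}\Lambda,\qquad|\dot J|\le1_{k\ne0}J.\tag{6}$$

The basic damping rate is $\gamma=\nu r^2/(1+\nu^2r^2)$. It increases with $r$ and satisfies
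$$
\gamma\le\min(\nu r^2,\nu^{-1}),\qquad\gamma\ge\nu/2\ \text{ if } r\ge1,\qquad
\nu^{1/2}r=\gamma^{1/2}\langle\nu r\rangle\le\gamma^{1/2}J.\tag{7}
$$

## 3. Elementary estimates

**Lemma 1.** *The following hold uniformly in $t$ and $\nu\le1$.*

(a) $\|gh\|_j\lesssim\|g\|_j\|h\|_j$ *for $j=0,1,2$.*

(b) $\|g\nabla h\|_1\lesssim\|g\|_{\rm w}\|\nabla h\|_1+\|h\|_{\rm w}\|\nabla g\|_1$.

(c) *If $F$ is smooth near $0$, $F(0)=0$ and $\|g\|_1$ is small, then $\|F(g)\|_j\lesssim\|g\|_j$ and $\|\nabla F(g)\|_j\lesssim\|\nabla g\|_j$ for $j=0,1$.*

(d) *For a real vector field $X$ and real $g$,*
$$|\langle X\cdot\nabla g,g\rangle_2|\lesssim\nu^{-1/2}\|\min(1,|\zeta|)W\hat X\|_{L^2}\|g\|_2^2 .$$

*Proof.* Write $\zeta=\zeta'+\zeta''$, and mark symbols evaluated at $\zeta',\zeta''$ with primes. Then $\Lambda\le\Lambda'+\Lambda''$ and $J\le J'+J''$. Since $\|\Lambda^{-2}\|_{L^2}\lesssim1$, Young's inequality gives
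$$\|\Lambda^3(|\hat g|*|\hat h|)\|_{L^2}\lesssim\|g\|_{\rm w}\|h\|_0 .$$
For the part $g^\flat$ we used $\Lambda\lesssim\Lambda''$. Now (a) follows from $J\le2J'J''$, and (b) from $Jr''\le2(J'r'+J''r'')$.

The norm $\|\cdot\|_0$ is a Sobolev norm of order three for the derivations $\partial_x,\partial_y,\partial_z,\nu^{1/2}\nabla$. It controls one such derivative in $L^\infty$. So the chain rule gives $\|F(g)\|_0\lesssim\|g\|_0$. The rest of (c) follows from (a), the identity $\|g\|_1^2=\|g\|_0^2+\nu\|\nabla g\|_0^2$, and
$$\nabla F(g)=F'(0)\nabla g+(F'(g)-F'(0))\nabla g.$$

For (d), regard $W$ as a Fourier multiplier and write
$$\langle X\cdot\nabla g,g\rangle_2=-\tfrac12\int\operatorname{div}X\,|Wg|^2+\int\big([W,X\cdot\nabla]g\big)\,Wg .$$
Let $\delta=\min(1,|\zeta'|)$. Since $r'=|\zeta'|$ when $|\zeta'|<1$, we have $|J-J''|\le\nu^{1/2}r'\le\delta J'$ and $|\Lambda-\Lambda''|\lesssim\delta\Lambda'$. The bound on $r'$ gives the required estimate of $\|\operatorname{div}X\|_{L^\infty}$. For the commutator, use $\nu^{1/2}r''\le J''\le\Lambda''$:
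$$
\begin{aligned}
\nu^{1/2}|W-W''|\,r''&\lesssim\delta\big[J'(J'+J'')J''(\Lambda'^3+\Lambda''^3)+J''^3\Lambda'(\Lambda'^2+\Lambda''^2)\big]\\
&\lesssim\delta\,W'W''(\Lambda'^{-2}+\Lambda''^{-2}).
\end{aligned}
$$
Young's inequality finishes the proof. ∎

**Lemma 2.** *Fix $k\ne0$, and let $\mathfrak m$ be one of $J$, $\tilde r$, $\tilde r/\kappa$. For $h=h(y,z)\in H^4$,*
$$
\|\mathfrak m\Lambda^3\widehat{hg}(k,\cdot)\|_{L^2}\lesssim\big(\|h\|_{L^\infty}+\|\nabla h\|_{H^3}\big)\|\mathfrak m\Lambda^3\hat g(k,\cdot)\|_{L^2}.
$$

*Proof.* The symbols $J,\tilde r,\kappa$ are at least $1$ and are $1$-Lipschitz in $(\eta,l)$. Also $\tilde r\ge\kappa$. Hence, for $\zeta=\zeta'+\zeta''$ with $k'=0$,
$$\mathfrak m\le(1+2|\zeta'|)\,\mathfrak m'',\qquad\Lambda^3\lesssim\langle\zeta'\rangle^3+\Lambda''^3 .$$
By Young's inequality, multiplication by $h^\sharp$ has norm $\lesssim\|h^\sharp\|_{H^4}\lesssim\|\nabla h\|_{H^3}$.

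Multiplication by $h^\flat$ has norm $\|h^\flat\|_{L^\infty}\lesssim\|h\|_{L^\infty}+\|\nabla h\|_{H^3}$ on $L^2$. It preserves $l$ and maps frequencies $\eta\in[n,n+1)$ into $[n-1,n+2)$. On that interval $\mathfrak m\Lambda^3$ is constant up to a fixed factor. Square and sum over $n$ and $l$. ∎

Next we introduce time norms on an interval $[0,T]$. Let
$$
\omega(t)=(1+\nu t)^{1/4},\qquad I_n=\Big[\frac n\nu,\frac{n+1}\nu\Big]\cap[0,T],\qquad[h]_s=\sup_{n\ge0}\|\omega^sh\|_{L^2(I_n)} .
$$
Clearly $[h/\omega]_{s+1}=[h]_s$ and $[\omega^{-s}]_s\le\nu^{-1/2}$. Since $\sum(1+n)^{-3/2}<\infty$, we also have $\|h\|_{L^2(0,T)}\lesssim[h]_3$.

**Lemma 3.** *Let $s\in\{1,2,3\}$.*

(a) *If $\dot{\mathcal E}+c\mathcal D^2\lesssim h^2$ and $0\le\nu\mathcal E\lesssim\mathcal D^2$, then $\omega^s\mathcal E^{1/2}+[\mathcal D]_s\lesssim\mathcal E(0)^{1/2}+[h]_s$.*

(b) *For fixed $a>0$ with $a\ne4$,*
$$\int_0^t\omega(t-\tau)^{-a}|h(\tau)|\,d\tau\lesssim\nu^{-1/2}[h]_s\,\omega(t)^{-\min(s,\,a+s-4)} .$$

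*Proof.* Let $t\in I_n$. In (a), Gronwall's inequality gives
$$\mathcal E(t)\lesssim e^{-c'n}\mathcal E(0)+[h]_s^2\sum_{j\le n}e^{-c'(n-j)}(1+j)^{-s/2}\lesssim(1+n)^{-s/2}\big(\mathcal E(0)+[h]_s^2\big).$$
Integrating the differential inequality over $I_n$ then bounds $[\mathcal D]_s$.

In (b), Cauchy–Schwarz on each $I_j$ bounds the integral by a constant times
$$\nu^{-1/2}[h]_s\sum_{j\le n}(1+n-j)^{-a/4}(1+j)^{-s/4}.$$
Split this sum at $j=n/2$. ∎

Call a function of $y$ *band-limited* if its spectrum lies in $[-2,2]$. Let $\mathcal H(t)=e^{t(\nu_*\partial_y^2-c_0\partial_y)}$, where $\nu_*\approx\nu$ and $c_0\in\mathbb R$. For band-limited $g$, the Gaussian kernel and Bernstein's inequality give
$$\|\partial_y^n\mathcal H(t)g\|_{L^q}\lesssim\omega(t)^{-2n-2/p+2/q}\|g\|_{L^p},\qquad1\le p\le q\le\infty.\tag{8}$$
Put $|||w|||=\sup_{t\le T}\big(\omega\|w\|_{L^2}+\omega^2\|\partial_yw\|_{L^2}\big)$.

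**Lemma 4.** *Suppose that all functions below are band-limited, and that*
$$(\partial_t+c_0\partial_y-\nu_*\partial_y^2)w=\partial_yq+\nu^2\partial_y^3e,\qquad w(0)=g_1+\partial_yg_2,\qquad\|g_1\|_{L^1}+\|g_2\|_{L^2}\lesssim\varepsilon .$$
*Then $w=\partial_y\Psi$, where*
$$\|\Psi\|_{L^\infty L^\infty}+|||w|||\lesssim\varepsilon+\nu^{-1/2}\big[\|q\|_{L^1}\big]_2+\nu|||e||| .$$

*Proof.* Define
$$\Psi(t)=\mathcal H(t)\Big(\int_{-\infty}^yg_1+g_2\Big)+\int_0^t\mathcal H(t-\tau)(q+\nu^2\partial_y^2e)(\tau)\,d\tau .$$
We estimate $\|\Psi\|_{L^\infty}$, $\|\partial_y\Psi\|_{L^2}$ and $\|\partial_y^2\Psi\|_{L^2}$, in this order. The data term is bounded by the maximum principle and (8). For $q$, apply (8) and Lemma 3(b) with $(a,s)=(2,2),(3,2),(5,2)$. For $e$, use $(a,s)=(5,1),(6,1),(6,2)$, leaving one derivative on $e$ in the last case. ∎

## 4. The linear problem

Fix $\zeta$ with $|\zeta|\ge1$. Without its right-hand side, (4) is the following ODE for $Z=(Z^0,\mathbf Z)=\hat f(\cdot,\zeta)$:
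$$
\dot Z^0=-i\xi\cdot\mathbf Z,\qquad\dot{\mathbf Z}=-1_{k\ne0}Z^2e_1-i\xi Z^0-\nu r^2\mathbf Z-\lambda\xi(\xi\cdot\mathbf Z).\tag{9}
$$
Put
$$\nu_1=\nu+\lambda,\qquad b=\dot r/r=-k\xi_2/r^2,\qquad\theta=|k|\kappa/r^2 .$$
Then $|b|\le\frac12$, $b^2\le k^2/r^2\le\theta\le1$, and $\int_{\mathbb R}\theta\,dt\le\pi$.

Let $\sigma=iZ^0$, $d=\xi\cdot\mathbf Z/r$ and $\mathbf Z_\perp=\mathbf Z-d\xi/r$. From (9),
$$\dot\sigma=rd+g_0,\qquad\dot d=-r\sigma+(b-\nu_1r^2)d+g_1,\tag{10}$$
with $g_0=0$ and $g_1=-2(k/r)Z_\perp^2$. Also
$$\dot{\mathbf Z}_\perp=-\nu r^2\mathbf Z_\perp+O(1_{k\ne0}|Z|).\tag{11}$$

**Lemma 5.** *For a small fixed $\beta\in(0,\frac18]$, let*
$$\alpha=(\beta\gamma-b)/r,\qquad E=|\sigma|^2+|d|^2+\alpha\operatorname{Re}(\sigma\bar d).$$
*Then $E\approx|\sigma|^2+|d|^2$. For any $g_0,g_1$, solutions of (10) satisfy*
$$
\dot E+\tfrac\beta2\gamma|\sigma|^2+\tfrac12\nu r^2|d|^2\le(b+C\theta)E+2\operatorname{Re}(g_0\bar\sigma)+2(|g_0|+|g_1|)(|d|+|\alpha\sigma|).
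$$

*Proof.* We have $|\alpha|\le1$, which gives the equivalence. The terms containing $g_0,g_1$ are bounded as stated. Omitting them, differentiation gives
$$\dot E=bE-\beta\gamma|\sigma|^2-(2\nu_1r^2-\beta\gamma)|d|^2+(\dot\alpha-\nu_1r^2\alpha)\operatorname{Re}(\sigma\bar d).$$
Now $|\partial_r(\gamma/r)|\le\gamma/r^2$, $|\dot r|\le|k|\le r^2$, and $|\partial_t(b/r)|\le4k^2/r^3$. Hence $|\dot\alpha|\le\beta\gamma+4\theta$. By (7), $\nu_1r^2\alpha^2\lesssim\beta^2\gamma+\theta$. So the last term is at most
$$(\tfrac\beta4+C\beta^2)\gamma|\sigma|^2+(\nu_1r^2+\beta\gamma)|d|^2+C\theta E .$$
Take $\beta$ small and use $\gamma\le\nu r^2$. ∎

The norm mentioned in the introduction is
$$|Z|_*=\tilde r\,\big|\big(Z^0,\tfrac k\kappa Z^1,Z^2,Z^3\big)\big|\quad(k\ne0),\qquad|Z|_*=r|Z|\quad(k=0).$$
The factor $\tilde r$ compensates for the Orr mechanism, and $k/\kappa$ for the lift-up effect. Note that $|Z|\le|Z|_*\le r|Z|$. Put
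$$\mu=\nu k^2,\qquad\Gamma=\gamma+\mu^{1/3},\qquad G_k=1+\mu^{-1/6}\ \ (k\ne0),\qquad G_0=1.$$

**Lemma 6.** *Let $|\zeta|\ge1$, $|k|\le1/\nu$ and $t\ge t_0$. Every solution of (9) satisfies*
$$G_k^{-1}|Z(t)|_*+|Z^1(t)|+|Z^3(t)|\lesssim e^{-c\int_{t_0}^t\Gamma}\,|Z(t_0)|_* .$$

*Proof.* For $k=0$ this follows from Lemma 5 and (11). By conjugation we may now assume $k>0$. Put
$$h=\frac{kZ^1+lZ^3}\kappa,\qquad a=\frac{\kappa Z^2-\xi_2h}r,\qquad q=a-\frac{k\sigma}{\kappa r},\qquad\psi=Z^3-\frac lrd .$$
Since $d=(\kappa h+\xi_2Z^2)/r$, the pair $(d,a)$ is a rotation of $(h,Z^2)$. Therefore
$$|Z|_*\approx\tilde r\,|(\sigma,d,q,\psi)|,\qquad\tfrac k\kappa|Z^1|+|Z^3|\lesssim|a|+|\psi|+\tfrac\kappa r|d| .\tag{12}$$
In (10) we have $g_1=-2\theta a$, because $Z_\perp^2=\kappa a/r$. From (9), $\partial_t(ra)=\frac k\kappa rd-\nu r^3a$. Together with (9) and (10), this gives
$$\dot q=-(b+\nu r^2)q-\nu r\tfrac k\kappa\sigma,\qquad\dot\psi=-\nu r^2\psi+2\tfrac lr\theta a .\tag{13}$$

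*The full vector.* Let $\mathcal L=E+\beta^2|q|^2+|\psi|^2$. By (13) and (7),
$$\partial_t|q|^2\le-(2b+\nu r^2)|q|^2+2\gamma|\sigma|^2.$$
So Lemma 5 gives
$$\dot{\mathcal L}\le\big(\max(b,-2b)+C\theta-2c\gamma\big)\mathcal L$$
for some $c\in(0,\frac12]$. Let $p=r/\tilde r$. Then $\dot{\tilde r}/\tilde r=\min(b,0)$ and $\dot p/p=\max(b,0)$, so $\max(b,-2b)=\partial_t\log(p/\tilde r^2)$. Since $\int\theta\le\pi$, integration gives
$$|Z(t)|_*\lesssim\Big(\frac{p(t)}{p(t_0)}\Big)^{1/2}\mathfrak e(t),\qquad\mathfrak e(t):=e^{-c\int_{t_0}^t\gamma}|Z(t_0)|_* .\tag{14}$$
Here $1\le p\le r/\kappa$ and $\dot p\le1$. In particular $p(t)/p(t_0)\le1+t-t_0$.

*The components $Z^1,Z^3$.* By (14), $\tilde r|(\sigma,d)|\lesssim(r/\kappa)\mathfrak e$. So by (13) the quantity $X=\tilde r|q|/\mathfrak e$ satisfies
$$\dot X\le\nu r^2(C-X/2),$$
and $X$ is bounded. It follows that $\tilde r|a|\lesssim\mathfrak e$. Then (13) gives $\partial_t(\tilde r|\psi|/\mathfrak e)\le C\theta$, so $\tilde r|\psi|\lesssim\mathfrak e$. Since $\tilde rk/\kappa\ge1$, (12) yields $|Z^1|+|Z^3|\lesssim\mathfrak e$.

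*The decay rate.* We have $\nu\xi_2^2\ge\mu^{1/3}$ outside a time interval of length $2\mu^{-1/3}$. Since $\mu^{1/3}\le1/\nu$, we have $2\gamma\ge\mu^{1/3}$ outside that interval. Thus
$$2\int_{t_0}^t\gamma\ge\mu^{1/3}(t-t_0)-2 .$$
With a smaller constant $c'$, it follows that
$$\mathfrak e(t)\lesssim e^{-c'\mu^{1/3}(t-t_0)}\,e^{-c'\int_{t_0}^t\Gamma}\,|Z(t_0)|_*.$$
Finally, $(1+\tau)^{1/2}e^{-c'\mu^{1/3}\tau}\lesssim G_k$ for $\tau\ge0$. ∎

## 5. Proof of the theorem

Let
$$D=\|\nabla\phi\|_1+\|\nabla u\|_2+\nu^{2/3}\|\Delta U\|_{H^4}.$$
Fix a large constant $K$ and take $\varepsilon_0=K^{-2}$, so that $K^2\varepsilon\le\nu^{3/2}$. Assume that on $[0,T]$
$$\omega\big(\|u\|_{\rm w}+\|(\phi,u^2)\|_0\big)\le K\nu^{-1/6}\varepsilon,\tag{B1}$$
$$\|u\|_2+\omega\|(\phi,u^2)\|_2+\nu^{1/2}[D]_2\le K\nu^{-1/3}\varepsilon,\tag{B2}$$
$$\|U\|_{L^\infty}+\omega\|\nabla U\|_{H^4}\le K\nu^{-1}\varepsilon.\tag{B3}$$
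These hold for small $T$. We prove them with $K$ replaced by a constant independent of $K$, $T$ and $\nu$. No implicit constant below depends on $K$. Note that the right side of (B3) is at most $K^{-1}\nu^{1/2}$.

### Step 1. The nonlinear terms

We have $\|Lv\|_1\lesssim\nu^{1/2}\|\nabla u\|_2+\nu\|\Delta U\|_{H^4}\lesssim\nu^{1/3}D$. So Lemma 1(a)–(c) gives
$$\|N\|_1\lesssim\big(\|u\|_{\rm w}+\|\phi\|_0+\nu^{1/3}\|\phi\|_1\big)D\lesssim K\nu^{-1/6}\varepsilon\,D/\omega .$$
Cauchy–Schwarz gives the same final bound for $\|N^i_{00}\|_{L^1}$, $i=1,3$. Indeed, the only part of $f$ whose $L^2$ norm is not controlled by (B1) is $(u^3)^\flat$, and $(u^3)^\flat\partial_zu^i$ has zero average.

Since $[D]_2\le K\nu^{-5/6}\varepsilon$, we obtain
$$\big[\|N\|_1+\|(N^1_{00},N^3_{00})\|_{L^1}\big]_3\lesssim K^2\nu^{-1}\varepsilon^2\le\nu^{1/2}\varepsilon .\tag{15}$$

### Step 2. The main estimate

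On the set $\Omega=\{|\zeta|\ge1,\ |k|\le1/\nu\}$, define a scalar function $M(t,\zeta)$ by
$$\partial_tM+c\Gamma M=|\hat S|_*+r|\hat N|,\qquad M(0)=|\hat f(0)|_* ,$$
with $c$ from Lemma 6. Put $M=0$ outside $\Omega$. Duhamel's formula for (4) and Lemma 6 give
$$|\hat f|_*\lesssim G_kM,\qquad|\hat u^1|+|\hat u^3|\lesssim M\qquad\text{on }\Omega.\tag{16}$$

We estimate $M$ by an energy inequality with dissipation $\mathcal G=\|\Gamma^{1/2}\Lambda^3M\|_{L^2}$.

The streak terms vanish for $k=0$ and do not couple different values of $k$. Apply Lemma 2 to each component of $U\partial_xf$. The remaining streak term involves only $u^2,u^3$, whose weight in $|\cdot|_*$ is $\tilde r$. It lies in the $e_1$ component, whose weight is at most $\tilde r$. So Lemma 2 applies to it too. With (B3) and (16), this gives
$$\big\|\Lambda^3|\hat S|_*(k,\cdot)\big\|_{L^2}\lesssim K^{-1}\nu^{1/2}|k|\,G_k\|\Lambda^3M(k,\cdot)\|_{L^2}.$$
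On $\Omega$ we have $\gamma\ge\mu/2$. So (3) says that $\nu^{1/2}|k|G_k\lesssim\Gamma$, and hence
$$\int\Lambda^6M|\hat S|_*\lesssim K^{-1}\mathcal G^2.$$

By (7), $\int\Lambda^6Mr|\hat N|\le\nu^{-1/2}\mathcal G\|N\|_1$. By (6), the term containing $\dot\Lambda$ is $O(\nu^{1/6}\mathcal G^2)$, since $\Gamma\ge\nu^{1/3}$ for $k\neq0$. For large $K$ and small $\nu$ we conclude that
$$\tfrac d{dt}\|\Lambda^3M\|_{L^2}^2+c\,\mathcal G^2\lesssim\nu^{-1}\|N\|_1^2 .$$
Since $\Gamma\ge\nu/2$ on $\Omega$, Lemma 3(a) and (15) give
$$\omega^3\|\Lambda^3M\|_{L^2}+[\mathcal G]_3\lesssim\varepsilon.\tag{17}$$
For $k=0$, (16) reads $r|\hat f|\lesssim M$. So in particular
$$\omega^3\|f_0^\sharp\|_{H^4}\lesssim\varepsilon.\tag{18}$$

### Step 3. The highest derivatives

Define $E$ and $\mathbf Z_\perp$ from $Z=\hat f$ as in Section 4, and put
$$\mathcal E=\int_{|\zeta|\ge1}W^2\big(E+|\mathbf Z_\perp|^2\big)\approx\|f^\sharp\|_2^2,\qquad
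\mathcal D^2=\int_{|\zeta|\ge1}W^2\big(\gamma|\hat\phi|^2+\nu r^2|\hat u|^2\big).$$
By (7),
$$\|f^\sharp\|_2+\|\nabla\phi^\sharp\|_1+\|\nabla u^\sharp\|_2\lesssim\nu^{-1/2}\mathcal D.\tag{19}$$

Apply Lemma 5 and (11), now including the right-hand side of (4). Bound every term caused by the shear, including $\dot W$, by $C\|f_{\ne}\|_2^2$. For the sources use
$$J(|\hat u|+|\alpha\hat\phi|)\lesssim|\hat f|+\nu^{1/2}r|\hat u|+\gamma^{1/2}|\hat\phi|,$$
which follows from $r|\alpha|\le\gamma+1$ and $\nu\gamma\le1$. The result is
$$
\dot{\mathcal E}+c\mathcal D^2\lesssim\|f_{\ne}\|_2^2+\|S\|_1(\|f_{\ne}\|_2+\mathcal D)+\nu^{-1/2}\|N\|_1\mathcal D+|\langle S^0+N^0,\phi^\sharp\rangle_2| .
$$
The transport part of the last term is understood as in the proof of Lemma 1(d). Friedrichs' mollifier lemma justifies this, since $W\phi^\sharp$ solves a transport equation with Lipschitz velocity and a source in $L^2L^2$.

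Lemma 2 and (B3) give $\|S\|_1\lesssim\nu^{1/2}\|\partial_xf\|_1\le\|f_{\ne}\|_2$. Next write
$$-(S^0+N^0)=U\partial_x\phi_{\ne}+u\cdot\nabla\phi^\sharp+N',\qquad N'=u^2\partial_y\phi^\flat+\phi\operatorname{div}u .$$
The first term pairs only with $\phi_{\ne}$. By Lemma 1(d), (B2) and (B3), the first two terms contribute at most a constant times
$$\nu^{-1/2}\|\nabla U\|_{H^4}\|\phi_{\ne}\|_2^2+\nu^{-1/2}\|u\|_2\|\phi^\sharp\|_2^2\le\|f_{\ne}\|_2^2+\nu^{2/3}\|f^\sharp\|_2^2 .$$
By Lemma 1(a), $\|N'\|_2\lesssim\|(\phi,u^2)\|_2D$. So $[\|N'\|_2]_3\lesssim K^2\nu^{-7/6}\varepsilon^2\le\nu^{1/3}\varepsilon$. Using (19) and Young's inequality, we arrive at
$$\dot{\mathcal E}+c\mathcal D^2\lesssim\int_{|\zeta|\ge1}(1_{k\ne0}+\nu^{2/3})W^2|\hat f|^2+\nu^{-1}\big(\|N\|_1^2+\|N'\|_2^2\big).$$

Fix a large constant $C_1$ and assume $\nu\le C_1^{-2}$. Split the integral into two regions.

- Where $r\ge C_1\nu^{-1/2}$, we have $\gamma\ge C_1^2/2$. This part is absorbed by $c\mathcal D^2$.
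- Elsewhere $\zeta\in\Omega$ and $J\lesssim1$. Also $(1_{k\ne0}+\nu^{2/3})G_k^2\lesssim\nu^{-2/3}\Gamma$. By (16), this part is $O(\nu^{-2/3}\mathcal G^2)$.

Lemma 3(a), (15) and (17) now give
$$\omega^3\|f^\sharp\|_2+[\mathcal D]_3\lesssim\nu^{-1/3}\varepsilon.\tag{20}$$

This also controls the part $f_>$ of $f$ with $|k|>1/\nu$, which Step 2 omitted. There $J^2\ge1/\nu$, so $\|f_>\|_0\le\nu\|f^\sharp\|_2$. By (20),
$$\omega^3\|f_>\|_0+[\|f_>\|_0]_3\lesssim\varepsilon.\tag{21}$$

### Step 4. The long waves of $f$

Let $\chi$ be a smooth Fourier cutoff in $y$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $m=(\rho u^2)_{00}$. Averaging (1) gives
$$\partial_t\phi_{00}+\partial_ym=0,\qquad\partial_tm+\partial_y\phi_{00}-\nu_1\partial_y^2m=\partial_yQ,\tag{22}$$
where
$$Q=-\big(\rho|u^2|^2+P(\rho)-P(1)-\phi\big)_{00}-\nu_1\partial_y(\phi u^2)_{00}.$$
By (B1),
$$\|\chi Q\|_{L^1}+\|(\phi u^2)_{00}\|_{L^1}\lesssim\|(\phi,u^2)\|_{L^2}^2\lesssim K^2\nu^{-1/3}\varepsilon^2\omega^{-2}\le\nu\varepsilon\,\omega^{-2}.\tag{23}$$

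By (22), the unknowns
$$w_\pm=\chi\big(\phi_{00}\pm m\pm\tfrac{\nu_1}2\partial_y\phi_{00}\big)$$
satisfy
$$\big(\partial_t\pm\partial_y-\tfrac{\nu_1}2\partial_y^2\big)w_\pm=\pm\partial_y\chi Q\mp\tfrac{\nu_1^2}4\partial_y^3\chi\phi_{00}.$$
Apply Lemma 4 and (23). Since $\chi\phi_{00}=\frac12(w_++w_-)$, the term $\nu|||e|||$ is absorbed for small $\nu$. Hence $w_\pm=\partial_y\Psi_\pm$, with
$$\|\Psi_\pm\|_{L^\infty L^\infty}+|||\chi\phi_{00}|||+|||\chi m|||\lesssim\varepsilon.\tag{24}$$
Since $u^2_{00}=m-(\phi u^2)_{00}$, (23) also gives $|||\chi u^2_{00}|||\lesssim\varepsilon$.

The third component solves $(\partial_t-\nu\partial_y^2)u^3_{00}=N^3_{00}$. Use (8), (15), and Lemma 3(b) with $(a,s)=(1,3)$ and $(3,3)$. This gives
$$\|\chi u^3_{00}\|_{L^2}+\omega^2\|\partial_y\chi u^3_{00}\|_{L^2}\lesssim\varepsilon.$$
Finally $u^1_{00}=0$, and $\|\hat g\|_{L^1}^2\lesssim\|g\|_{L^2}\|\partial_yg\|_{L^2}$ in one dimension. Altogether,
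$$\|f^\flat\|_{L^2}+\omega\|(\phi,u^2)^\flat\|_{L^2}+\omega\|\widehat{f^\flat}\|_{L^1}+\omega^2\|\partial_yf^\flat\|_{L^2}\lesssim\varepsilon.\tag{25}$$

### Step 5. The streak

We first bound the source $H$ in (5). Use (18), (25) and the fact that $((u^3)^\flat\partial_zU)_{00}=0$:
$$\|H\|_{H^4}+\|H_{00}\|_{L^1}\lesssim\nu^{-1/2}\|N\|_1+\|N^1_{00}\|_{L^1}+\varepsilon\omega^{-1}\|\nabla U\|_{H^4}.$$
So (15) and (B3) give
$$\big[\|H\|_{H^4}+\|H_{00}\|_{L^1}\big]_2\lesssim\varepsilon+K\nu^{-3/2}\varepsilon^2\lesssim\varepsilon.\tag{26}$$

*Frequencies $|\zeta|\ge1$.* Suppose that $g=g^\sharp$ is independent of $x$ and $(\partial_t-\nu\Delta)g=h$. The usual energy inequality and Lemma 3(a) give
$$\omega^2\|g\|_{H^5}+\nu^{1/2}[\|g\|_{H^6}]_2\lesssim\|g(0)\|_{H^5}+\nu^{-1/2}[\|h\|_{H^4}]_2.\tag{27}$$
Apply this to $U^\sharp$, using (5), (18) and (26):
$$\omega^2\|U^\sharp\|_{H^5}+\nu^{1/2}[\|U^\sharp\|_{H^6}]_2\lesssim\nu^{-1}\varepsilon.\tag{28}$$

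For $U_{00}$ the lift-up term can be removed. Averaging (5) gives
$$(\partial_t-\nu\partial_y^2)U_{00}=-m+Q',\qquad Q'=(H+\phi u^2)_{00}.\tag{29}$$
By (22), $g=U_{00}^\sharp-\partial_y^{-1}\phi_{00}^\sharp$ solves
$$(\partial_t-\nu\partial_y^2)g=(Q'+\nu\partial_y\phi_{00})^\sharp.$$
We have $\|(\phi u^2)_{00}^\sharp\|_{H^4}\lesssim\|N\|_1$, because $N^0_{00}=-\partial_y(\phi u^2)_{00}$. By (7), $\nu r^2\le\nu^{1/2}\gamma^{1/2}(r+J^2)$, so
$$\nu\|\partial_y\phi^\sharp_{00}\|_{H^4}\lesssim\nu^{1/2}(\mathcal G+\mathcal D).$$
By (15), (17), (20) and (26), the source $h$ of $g$ therefore satisfies $[\|h\|_{H^4}]_2\lesssim\varepsilon$. Now (27) and (18) give
$$\omega^2\|U_{00}^\sharp\|_{H^5}\lesssim\nu^{-1/2}\varepsilon.\tag{30}$$

*Long waves.* By (22) and (29), $w_0=\chi(\partial_yU_{00}-\phi_{00}+\nu\partial_ym)$ solves
$$(\partial_t-\nu\partial_y^2)w_0=\partial_y\chi(Q'+\nu\partial_yQ)+\nu\lambda\,\partial_y^3\chi m .$$
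Lemma 4, with (23), (24) and (26), gives $w_0=\partial_y\Psi_0$ and
$$\|\Psi_0\|_{L^\infty L^\infty}+|||w_0|||\lesssim\nu^{-1/2}\varepsilon.$$
The functions $\chi U_{00}$ and $\Psi_0+\frac12(\Psi_++\Psi_-)-\nu\chi m$ have the same $y$-derivative. The first tends to zero as $|y|\to\infty$, so its supremum norm is at most twice that of the second. With (24), this gives
$$\|\chi U_{00}\|_{L^\infty L^\infty}+|||\partial_y\chi U_{00}|||\lesssim\nu^{-1/2}\varepsilon.\tag{31}$$

### Step 6. Conclusion

We have recovered all three bootstrap bounds with a constant independent of $K$:

- (B1) follows from (16), (17), (21) and (25), since $G_k\lesssim\nu^{-1/6}$.
- (B2) follows from (19), (20), (25), (28) and (31).
- (B3) follows from (28) and (31).

Choose $K$ large and $\nu_0$ small. By continuity, the bounds hold for every $T<T^*$.

They keep $\|\phi\|_{L^\infty}$ small. Since $\langle\zeta\rangle\lesssim\nu^{-1/2}(1+t)J$, they bound $\|f\|_{H^5}$ and $\|\nabla U\|_{H^4}$ on bounded time intervals. By (5),
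$$\|U(t)\|_{L^2}\le\varepsilon+\int_0^t(\|u_0^2\|_{L^2}+\|H\|_{L^2})\,d\tau,$$
which is bounded on such intervals too. Hence $T^*=\infty$.

The first two lines of (2) follow from (16), (17) and (21). Here we use $\Gamma\ge\nu^{1/3}$ for $k\ne0$, and $\|h\|_{L^2(0,\infty)}\lesssim[h]_3$. The third line follows from (28), (30) and (31). The fourth follows from (18) and (25). ∎
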